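\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\mathbf 1}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\cob}{\overline{\mathsf{Cob}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Isomorphic extensions of arbitrary minimal systems}
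\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Glasner found a condition on a path-connected group $G$ acting on a compact space $Y$ under which, over any infinite strictly ergodic homeomorphism, a generic limit of coboundaries defines a minimal isomorphic extension. We prove this over every infinite minimal action of every countable amenable group, assuming neither unique ergodicity nor freeness, and we show that their condition is also necessary. For arbitrary countable groups we characterize the bases over which the theorem survives, and we show that with Hilbert cube fibers it always does. Over every minimal translation of a torus the extensions can be made real-analytic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $\Ga$ is a countable discrete group, and a \emph{system} is an action of $\Ga$ by homeomorphisms of a compact metric space. The set of invariant Borel probability measures of a system $X$ is denoted by $M(X)$. We reserve the letter $Z$ for a minimal system with $M(Z)\ne\emptyset$. Actions are not assumed to be free.

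\begin{defn}
A factor map $\pi:X\to Z$ is an \emph{isomorphic extension} if every $\nu\in M(Z)$ has exactly one lift $\mu\in M(X)$, and $\pi:(X,\mu)\to(Z,\nu)$ is a measure-theoretic isomorphism.
\end{defn}

For a uniquely ergodic homeomorphism this is the notion of Downarowicz and Glasner \cite{DG}. They proved that the minimal mean equicontinuous systems are exactly the minimal isomorphic extensions of equicontinuous ones. For amenable groups such extensions are also called topo-isomorphic; see \cite{FGL,Ha}.

Let $Y$ be a compact metric space, of diameter at most $1$, on which a Polish group $G$ acts continuously. A \emph{cocycle} is a continuous map $c:\Ga\times Z\to G$ with $c(\ga\ga',z)=c(\ga,\ga'z)c(\ga',z)$. It defines the skew product $\ga(z,y)=(\ga z,c(\ga,z)y)$ on $Z\times Y$. Each $H\in C(Z,G)$ gives a \emph{coboundary}
$$
\partial H(\ga,z)=H(\ga z)H(z)^{-1}.
$$
We write $\cob(G)$ for the closure of the set of coboundaries in the Polish space $C(Z,G)^\Ga$.

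\begin{defn}
A cocycle is \emph{good} if its skew product is minimal and is an isomorphic extension of $Z$.
\end{defn}

Unless $Y$ is a point, such an extension has no singleton fibers, so it is not almost one-to-one. The main theorem of \cite{DG} (Theorem 3.1 there) says that a generic element of $\cob(G)$ is good if $\Ga=\Z$, the system $Z$ is infinite and strictly ergodic, and $G\subset\Homeo(Y)$ is path-connected and satisfies the following condition.
\begin{quote}
(A) For each nonempty open $V\subset Y$ and each $\ep>0$ there are $g_1,\dots,g_M\in G$ such that $\#\{j:g_jy\notin V\}\le\ep M$ for all $y\in Y$.
\end{quote}
This answered a question of Li, Tu and Ye \cite{LTY}.

The method goes back to Glasner and Weiss \cite{GW}. Their results on minimal and on strictly ergodic skew products were extended to certain amenable groups by Nerurkar \cite{Ne}. Suzuki \cite{Su} obtained generic minimality over amenable, topologically free minimal actions. As for isomorphic extensions, Haupt and J\"ager \cite{HJ} constructed $C^\infty$ examples on $\T^2$ over some Liouville rotations. Three questions suggest themselves.

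\begin{que}\label{q1}
Which hypotheses of the theorem of \cite{DG} are needed?
\end{que}
\begin{que}\label{q2}
Does every infinite minimal system with an invariant measure, whatever the acting group, have a minimal isomorphic extension which is not almost one-to-one?
\end{que}
\begin{que}\label{q3}
Are there smooth, or even analytic, examples over every irrational rotation?
\end{que}

Our main result, Theorem \ref{main}, concerns Question \ref{q1}. \emph{Over any infinite minimal action of any amenable group, and for path-connected $G$, a generic element of $\cob(G)$ is good if and only if} (A) \emph{holds.} If (A) fails there is no good cocycle at all. Theorem \ref{general} determines what replaces amenability for other groups, and Proposition \ref{disc} treats groups $G$ which are not path-connected. Questions \ref{q2} and \ref{q3} are answered positively in Theorems \ref{cube} and \ref{analytic}.

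The chief difficulty is to control all invariant measures at once. The proof in \cite{DG} uses a Rokhlin tower for the single invariant measure. The natural substitute would be the uniform Rokhlin property, but even for free minimal actions of amenable groups this property is an open problem (see \cite{GL,Va}). In Section \ref{s:div} we dispense with towers. We use instead a F{\o}lner set all of whose unions of translates are again F{\o}lner, together with a nonlinear equation which locates a median simultaneously for all invariant measures.

\section{A criterion for genericity}

To include analytic cocycles we work in a slightly wider setting. Call $\Ccal$ \emph{admissible} if it is a subgroup of $C(Z,G)$ with a Polish group topology, at least as fine as the uniform one, such that each map $H\mapsto H\circ\ga$ is a continuous automorphism of $\Ccal$. Let $\cob(\Ccal)$ be the closure of $\{\partial H:H\in\Ccal\}$ in $\Ccal^\Ga$. The following proposition is a version of the category argument of \cite{GW,DG}.

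\begin{prop}\label{crit}
The good cocycles form a $G_\delta$ subset of $\cob(\Ccal)$. This subset is dense provided that, for every nonempty open $V\subset Y$, every $\eta>0$ and every neighborhood $\Ucal$ of the trivial cocycle in $\Ccal^\Ga$, there is $H\in\Ccal$ with $\partial H\in\Ucal$ and
\begin{equation}\label{focus}
\nu\{z:H(z)y\notin V\}\le\eta\qquad\text{for all }y\in Y,\ \nu\in M(Z).
\end{equation}
\end{prop}

\begin{proof}
A cocycle $c$ also acts on the relative product $Z\times Y\times Y$, in the same way on both copies of $Y$. If $c_n\to c$, then every weak$^*$ limit point of a sequence of $c_n$-invariant probability measures is $c$-invariant.

As in \cite[Proposition 2.5]{DG}, a cocycle $c\in\cob(\Ccal)$ defines an isomorphic extension if and only if every invariant measure $\la$ on $Z\times Y\times Y$ is carried by $\{y=y'\}$. Indeed, if the extension is isomorphic, the two marginals of $\la$ on $Z\times Y$ lift the same measure, so they are carried by the same graph. (This direction holds for any cocycle.) Conversely, let $c=\lim\partial H_n$ and $\nu\in M(Z)$. The images of $\nu$ under $z\mapsto(z,H_n(z)y_0)$ are $\partial H_n$-invariant, so $\nu$ has a $c$-invariant lift. If $\int\delta_z\times\mu_z\,d\nu$ and $\int\delta_z\times\mu'_z\,d\nu$ are two lifts, possibly equal, then $\int\delta_z\times\mu_z\times\mu'_z\,d\nu$ is invariant. It is carried by $\{y=y'\}$ only if, for almost every $z$, the measures $\mu_z$ and $\mu'_z$ are the same point mass.

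For $\ep>0$ and nonempty open sets $O\subset Z$, $V'\subset Y$ put
\begin{align*}
E_\ep&=\Bigl\{c\in\cob(\Ccal):\int d(y,y')\,d\la<\ep\text{ for all $c$-invariant }\la\Bigr\},\\
D_{O,V'}&=\{c\in\cob(\Ccal):\text{every orbit in $Z\times Y$ meets }O\times V'\}.
\end{align*}
These sets are open, by weak$^*$ compactness and by compactness of $Z\times Y$ respectively. The good cocycles form the intersection of countably many of them. By Baire's theorem it remains to approximate a given coboundary $\partial H'$ from within each of these sets. We use $\partial(H'H)$, with $H$ as in \eqref{focus}. Since
$$
\partial(H'H)(\ga,z)=H'(\ga z)\,\partial H(\ga,z)\,H'(z)^{-1},
$$
this cocycle is as close to $\partial H'$ as we wish when $\Ucal$ is small.

For $E_\ep$, choose $V$ so small that every $H'(z)V$ has diameter less than $\ep/2$, and let $\eta=\ep/4$. The map
$$
(z,y,y')\mapsto(z,H'(z)H(z)y,H'(z)H(z)y')
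$$
conjugates the action which is trivial on $Y\times Y$ to the action of $\partial(H'H)$. Invariant measures of the former are averages of measures $\nu\times\delta_{(y,y')}$ with $\nu\in M(Z)$. Hence \eqref{focus} gives $\int d\,d\la<\ep/2+2\eta=\ep$ for every invariant $\la$ of the latter.

For $D_{O,V'}$, choose nonempty open sets $O'\subset O$ and $V\subset Y$ with $H'(z)V\subset V'$ for all $z\in O'$. Fix $\nu\in M(Z)$; by minimality we can take $0<\eta<\nu(O')$. For each $y$, the open set $\{z\in O':H(z)y\in V\}$ is then nonempty, so every orbit of $Z$ enters it. The orbits of $\partial(H'H)$ are the sets $\{(\ga z,H'(\ga z)H(\ga z)y):\ga\in\Ga\}$, and therefore all of them meet $O\times V'$.
\end{proof}

Recall that $Y$ is a \emph{$G$-boundary} if the action is minimal and strongly proximal (see \cite{Gl}). Equivalently, for every $m\in\Prob(Y)$, every nonempty open $V$ and every $\ep>0$, some $g\in G$ satisfies $(gm)(V)>1-\ep$. The next lemma is a routine minimax argument, and the topology of $G$ plays no role in it.

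\begin{lem}\label{minimax}
Condition {\rm(A)} holds if and only if $Y$ is a $G$-boundary.
\end{lem}

\begin{proof}
Integrating (A) against $m$ gives some $j$ with $(g_jm)(V)\ge1-\ep$. Conversely, let $Y$ be a boundary. Take a continuous $\chi:Y\to[0,1]$ which equals $1$ off $V$ and vanishes on a nonempty open set. Suppose that the convex hull of $\{\chi\circ g:g\in G\}$ misses the open convex set $\{\phi\in C(Y):\max\phi<\ep\}$. The Hahn--Banach theorem then gives $m\in\Prob(Y)$ with $\int\chi\circ g\,dm\ge\ep$ for all $g$, which is impossible in a boundary. So some convex combination of the functions $\chi\circ g$ has maximum less than $\ep$. Taking its coefficients rational gives (A).
\end{proof}

All our necessity statements about $G$ will come from the following lemma.

\begin{lem}\label{nec}
Let $c$ be a good cocycle. Let $\kappa_n$ be probability measures on $Z\times\Prob(Y)$ such that all limit points of
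$$
\la_n=\int\delta_z\times m\times m\,d\kappa_n(z,m)
$$
are $c$-invariant. Then for all nonempty open $O\subset Z$, $V\subset Y$ and all $\ep>0$, the support of some $\kappa_n$ contains a pair $(z,m)$ with $z\in O$ and $m(V)>1-\ep$.

In particular $Y$ is a $G$-boundary if $\cob(G)$ contains a good cocycle, or if $\Ga$ is amenable and there is any good cocycle.
\end{lem}

\begin{proof}
We may assume that $\la_n\to\la$. Then $\la$ is carried by $\{y=y'\}$, and by minimality its marginal on $Z\times Y$ has full support. Take $\chi$ as in the preceding proof, and a nonzero continuous $\psi\ge0$ on $Z\times Y$ which vanishes off $O\times\{\chi=0\}$. Then $\int\psi(z,y)(\chi(y')-\ep)\,d\la<0$. So for large $n$,
$$
\int\Bigl(\int\psi(z,y)\,dm(y)\Bigr)\Bigl(\int\chi\,dm-\ep\Bigr)\,d\kappa_n(z,m)<0.
$$
A point of the support at which the integrand is negative is the required pair.

Now fix $m_0\in\Prob(Y)$. If $c=\lim\partial H_n$, take for $\kappa_n$ the image of some $\nu\in M(Z)$ under $z\mapsto(z,H_n(z)m_0)$; then $\la_n$ is $\partial H_n$-invariant. If $\Ga$ is amenable, fix $z_0$ and let $\kappa_n$ be the average of the point masses at $(\ga z_0,c(\ga,z_0)m_0)$, with $\ga$ running over the $n$th set of a left F{\o}lner sequence. In both cases the measure $m$ found above belongs to $Gm_0$.
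\end{proof}

\section{Infinite minimal actions of amenable groups are divisible}\label{s:div}

For $\phi\in C(Z)$ let $\|\phi\|_M=\max_{\nu\in M(Z)}\int|\phi|\,d\nu$. For a finite set $F\subset\Ga$ and $p\in C(Z,[0,1])$ let
$$
e_F(p)=p(1-p)+\sum_{s\in F}|p\circ s-p|.
$$
This function measures how far $p$ is from the indicator of an $F$-invariant set.

\begin{defn}
The system $Z$ is \emph{divisible} if for every finite $F\subset\Ga$ and $\ep>0$ there is $p\in C(Z,[0,1])$ such that $\|e_F(p)\|_M<\ep$ and $|\int p\,d\nu-\frac12|<\ep$ for all $\nu\in M(Z)$.
\end{defn}

\begin{thm}\label{div}
Every infinite minimal action of a countable amenable group is divisible.
\end{thm}

We need three lemmas. The first two do not use amenability.

\begin{lem}\label{marker}
If $Z$ is infinite and $\delta>0$, there are $f\in C(Z,[0,1])$ and $\ga_1,\dots,\ga_n\in\Ga$ such that $\max_jf\circ\ga_j\equiv1$ and $\nu\{f>0\}\le\delta$ for all $\nu\in M(Z)$.
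\end{lem}

\begin{proof}
All orbits are infinite, so some nonempty open set has more than $1/\delta$ pairwise disjoint translates. Let $f$ vanish off this set and equal $1$ on a smaller nonempty open set. Finitely many translates of the smaller set cover $Z$.
\end{proof}

\begin{lem}\label{median}
Let $(t,z)\mapsto u_t(z)$ be a continuous map $[0,1]\times Z\to[0,1]$, nondecreasing in $t$, with $u_0\equiv0$ and $u_1\equiv1$. Suppose that $\|e_F(u_t)\|_M<\ep$ for all $t$. Then there is $p\in C(Z,[0,1])$ with $\|e_F(p)\|_M<\ep$ and $\int p\,d\nu=\frac12$ for all $\nu\in M(Z)$.
\end{lem}

\begin{proof}
For a single measure the intermediate value theorem would provide a suitable $t$. In general we replace $t$ by a slowly varying function of $z$.

The strict inequalities in the hypothesis survive small uniform perturbations of $u$. Interpolating $u$ piecewise linearly in $t$, and then mixing it with a small multiple of $t$, we may therefore assume that for some $L\ge1$,
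$$
L^{-1}(t'-t)\le u_{t'}-u_t\le L(t'-t)\qquad(t\le t').
$$
Choose positive weights $w_\ga$, $\ga\in\Ga$, with sum $1$, and put $P\tau=\sum_\ga w_\ga\,\tau\circ\ga$. For $\tau\in C(Z,[0,1])$ write $u_\tau(z)=u_{\tau(z)}(z)$, and for an integer $n\ge L$ define
$$
T_n\tau=\tfrac12\Bigl(P\tau+\tau-\tfrac1n\bigl(u_\tau-\tfrac12\bigr)\Bigr).
$$
The function $t\mapsto t-u_t(z)/n$ is nondecreasing, with Lipschitz constant at most $1-1/(nL)$. So $T_n$ preserves order and is a contraction in the uniform norm. Since $T_n0=\frac1{4n}$ and $T_n1=1-\frac1{4n}$, it maps $C(Z,[0,1])$ into itself. Let $\tau_n$ be its fixed point and $p_n=u_{\tau_n}$. Then
$$
\tau_n-P\tau_n=\tfrac1n\bigl(\tfrac12-p_n\bigr).
$$
Integrating this equation gives $\int p_n\,d\nu=\frac12$ for every $\nu\in M(Z)$. Multiplying it by $2\tau_n$ and integrating gives
\begin{equation}\label{energy}
\sum_\ga w_\ga\int(\tau_n\circ\ga-\tau_n)^2\,d\nu\le\frac1n\qquad(\nu\in M(Z)).
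\end{equation}

Suppose that for each $n$ there is $\nu_n\in M(Z)$ with $\int e_F(p_n)\,d\nu_n\ge\ep$. Along a subsequence, the images of $\nu_n$ under $z\mapsto(\tau_n(z),z)$ converge to a measure $\sigma$ on $[0,1]\times Z$. By \eqref{energy}, $\sigma$ is invariant under the maps $(t,z)\mapsto(t,\ga z)$. Hence $\sigma$ is an average of measures $\delta_t\times\nu$ with $\nu\in M(Z)$. Moreover,
$$
|p_n(sz)-u_{\tau_n(z)}(sz)|\le L|\tau_n(sz)-\tau_n(z)|.
$$
Using \eqref{energy} again, along the subsequence we obtain
$$
\lim\int e_F(p_n)\,d\nu_n=\int e_F(u_t)(z)\,d\sigma(t,z)<\ep.
$$
This is a contradiction, so some $p_n$ is as required.
\end{proof}

The third lemma rests on the classical submodularity of perimeter, which is also the reason why a union of Cheeger sets is a Cheeger set. It imposes no disjointness condition on the translates of $B$.

\begin{lem}\label{union}
Let $\Ga$ be amenable, $F\subset\Ga$ finite and $\ep>0$. There is a finite nonempty $C\subset\Ga$ such that, for every Borel set $B\subset Z$ and every $\nu\in M(Z)$,
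$$
\sum_{s\in F}\int|\ch_{CB}\circ s-\ch_{CB}|\,d\nu\le\ep.
$$
\end{lem}

\begin{proof}
We may assume that $F$ contains the identity. For finite $A\subset\Ga$ put
$$
\Per(A)=\sum_{s\in F}\sum_{\ga\in\Ga}|\ch_A(s\ga)-\ch_A(\ga)|,\qquad\Delta(A)=\Per(A)-\ep|A|.
$$
The function $\Delta$ is invariant under right translations. It also satisfies
$$
\Delta(A\cup A')+\Delta(A\cap A')\le\Delta(A)+\Delta(A'),
$$
as one checks separately for each pair $(s,\ga)$. By amenability there are finite sets with $\Delta<0$. Let $C$ be one which is minimal under inclusion. Then $\Delta(C)\le\Delta(C')$ for every $C'\subset C$. Consequently, for any finite $A$ and any $\ga$,
$$
\Delta(A\cup C\ga)\le\Delta(A)+\Delta(C\ga)-\Delta(A\cap C\ga)\le\Delta(A).
$$
By induction, $\Per(CD)\le\ep|CD|$ for every finite $D\subset\Ga$.

Given $z\in Z$ and a finite $W\subset\Ga$, let $D=\{\ga\in C^{-1}FW:\ga z\in B\}$. For $\ga\in FW$ we have $\ga z\in CB$ if and only if $\ga\in CD$. Hence
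$$
\sum_{\ga\in W}\sum_{s\in F}|\ch_{CB}(s\ga z)-\ch_{CB}(\ga z)|\le\Per(CD)\le\ep\,|CC^{-1}FW|.
$$
Integrate with respect to $\nu$, divide by $|W|$, and let $W$ run through a left F{\o}lner sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Given $F$ and $\ep$, take $C$ from Lemma \ref{union}. Then take $f$ and $\ga_1,\dots,\ga_n$ from Lemma \ref{marker}, with $\delta=\ep/|C|$. Define continuous functions
$$
b(z)=\max_{1\le j\le n}2^jf(\ga_jz),\qquad\ell(z)=\log_2\max_{a\in C}b(a^{-1}z).
$$
We have $1\le\ell\le n$, and $\{\ell>r\}=C\{b>2^r\}$ for every real $r$. The intervals $[2^{r-j},2^{r-j+1})$, $1\le j\le n$, are disjoint subsets of $(0,\infty)$. So for all $\nu\in M(Z)$,
\begin{equation}\label{thin}
\nu\{r\le\ell<r+1\}\le|C|\sum_{j=1}^n\nu\{2^{r-j}\le f<2^{r-j+1}\}\le|C|\delta=\ep.
\end{equation}
Put
$$
u_t=\min\bigl(1,\max(0,(n+1)t-\ell)\bigr),\qquad0\le t\le1.
$$
This family is continuous and nondecreasing in $t$, with $u_0\equiv0$ and $u_1\equiv1$. By \eqref{thin}, $\int u_t(1-u_t)\,d\nu\le\ep/4$. For $0<r\le1$ the set $\{u_t<r\}=\{\ell>(n+1)t-r\}$ has the form $CB$. Applying Lemma \ref{union} to these sets and integrating over $r$ gives $\sum_{s\in F}\int|u_t\circ s-u_t|\,d\nu\le\ep$. Thus $\|e_F(u_t)\|_M<2\ep$ for all $t$, and Lemma \ref{median} completes the proof.
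\end{proof}

\section{A generic extension is isomorphic exactly when the fiber is a boundary}

We can now state the main theorem, together with its counterpart for arbitrary groups. The path component of the identity in $G$ is denoted by $G_0$.

\begin{thm}\label{main}
Let $Z$ be an infinite minimal system of a countable amenable group, and let $G$ be a path-connected Polish group acting continuously on $Y$. The following are equivalent:
\begin{enumerate}
\item the good cocycles form a dense $G_\delta$ subset of $\cob(G)$;
\item there is at least one good cocycle with values in $G$;
\item $Y$ is a $G$-boundary;
\item condition {\rm(A)} holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{general}
Let $Z$ be a minimal system of any countable group, with $M(Z)\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item $Z$ is divisible;
\item a generic element of $\cob(G)$ is good whenever $G$ is a Polish group acting continuously on $Y$ and $Y$ is a $G_0$-boundary;
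\item a generic element of $\cob(G)$ is good for $G=PSL(2,\R)$ acting on the projective line.
\end{enumerate}
\end{thm}

\begin{rems}\label{rm}
\begin{enumerate}
\item[a.] The theorem of \cite{DG} is the implication $(4)\Rightarrow(1)$ of Theorem \ref{main}, for $\Ga=\Z$ and uniquely ergodic $Z$.
\item[b.] The base has to be infinite. A minimal isomorphic extension of a finite system carries a finitely supported invariant measure, and hence is trivial.
\item[c.] An ergodic action is \emph{strongly ergodic} if it has no nontrivial asymptotically invariant sequence of sets. When such a sequence exists, there is one consisting of sets of measure $\frac12$ (see \cite{JS}). Indicators can be approximated in $L^1$ by continuous functions. So a strictly ergodic system is divisible if and only if it is not strongly ergodic.
\end{enumerate}
\end{rems}

We will use a standard Lipschitz regularization. Fix an integer $N\ge1$ and a finite symmetric set $F\subset\Ga$ containing the identity. For $\phi\in C(Z,[0,1])$ put
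$$
\phi^\sharp(z)=\max_{0\le k\le N}\ \max_{\ga\in F^k}\Bigl(\phi(\ga z)-\frac kN\Bigr).
$$
Then $\phi^\sharp\in C(Z,[0,1])$, and
\begin{equation}\label{sharp}
|\phi^\sharp\circ s-\phi^\sharp|\le\frac1N\quad(s\in F),\qquad0\le\phi^\sharp-\phi\le\sum_{\ga\in F^N}|\phi\circ\ga-\phi|.
\end{equation}
For the first inequality, suppose that the maximum defining $\phi^\sharp(sz)$ is attained at $(k,\ga)$. If $k<N$, use $(k+1,\ga s)$ in the definition of $\phi^\sharp(z)$. If $k=N$, then $\phi^\sharp(sz)\le0$. In both cases $\phi^\sharp(sz)\le\phi^\sharp(z)+1/N$, and the reverse estimate follows because $F$ is symmetric.

\begin{lem}\label{equi}
If $Z$ is divisible, there are $\theta_n\in C(Z,[0,1])$ such that $\|\theta_n\circ\ga-\theta_n\|_\infty\to0$ for every $\ga\in\Ga$, and $(\theta_n)_*\nu\to\Leb$ weakly, uniformly in $\nu\in M(Z)$.
\end{lem}

\begin{proof}
Let $d_W$ be the Kantorovich (Wasserstein) metric on $\Prob([0,1])$, and put $D(\theta)=\sup_{\nu\in M(Z)}d_W(\theta_*\nu,\Leb)$. Fix $F$ and $N$ as above. Let $\Theta$ be the set of $\theta\in C(Z,[0,1])$ with $\sum_{\ga\in F^N}\|\theta\circ\ga-\theta\|_M<1/N$. It contains the constants. We claim that $\inf_\Theta D=0$.

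Take functions $p_k$ from the definition of divisibility, for finite sets increasing to $\Ga$ and errors tending to $0$. If $\theta\in\Theta$, then $\vartheta_k=(\theta+p_k)/2$ lies in $\Theta$ for large $k$. Let $\nu_k\in M(Z)$ be arbitrary. After passing to a subsequence, the measures $2p_k\nu_k$ and $2(1-p_k)\nu_k$ converge. By the choice of $p_k$, their limits $\nu'$ and $\nu''$ belong to $M(Z)$. For a $1$-Lipschitz function $\psi$,
$$
\Bigl|\psi(\vartheta_k)-p_k\,\psi\Bigl(\frac{\theta+1}2\Bigr)-(1-p_k)\,\psi\Bigl(\frac\theta2\Bigr)\Bigr|\le p_k(1-p_k).
$$
Hence $(\vartheta_k)_*\nu_k$ converges to $\frac12\bigl(\frac{\theta+1}2\bigr)_*\nu'+\frac12\bigl(\frac\theta2\bigr)_*\nu''$. Lebesgue measure is the average of its own images under $t\mapsto(t+1)/2$ and $t\mapsto t/2$, and these maps contract $d_W$ by the factor $\frac12$. So the limit lies within $D(\theta)/2$ of $\Leb$. It follows that $\limsup_kD(\vartheta_k)\le D(\theta)/2$, which proves the claim.

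Choose $\theta\in\Theta$ with $D(\theta)<1/N$. By \eqref{sharp}, $D(\theta^\sharp)<2/N$ and $\|\theta^\sharp\circ s-\theta^\sharp\|_\infty\le1/N$ for $s\in F$. Now let $F$ increase to $\Ga$ and $N$ to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
$(1)\Rightarrow(2)$: We verify the hypothesis of Proposition \ref{crit}. Let $V$ and $0<\eta<1$ be given. By Lemma \ref{minimax} there are $g_1,\dots,g_M\in G_0$ satisfying (A) with $\ep=\eta$. Choose open intervals $J_1,\dots,J_M\subset[0,1]$ of length $(1-\eta)/M$ with disjoint closures. As in \cite[Lemma 3.3]{DG}, take a path $h:[0,1]\to G_0$ which equals $g_j$ on $J_j$. Put $H_n=h\circ\theta_n$, with $\theta_n$ from Lemma \ref{equi}.

The map $(t,t')\mapsto h(t)h(t')^{-1}$ is continuous and equals the identity on the diagonal. So $\partial H_n$ tends to the trivial cocycle. For large $n$ we have $\nu\{\theta_n\in J_j\}\ge(1-\eta)^2/M$ for all $j$ and all $\nu\in M(Z)$. Therefore, for every $y$,
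$$
\nu\{z:H_n(z)y\in V\}\ge\sum_{j:\,g_jy\in V}\nu\{\theta_n\in J_j\}\ge(1-\eta)^3\ge1-3\eta.
$$

$(2)\Rightarrow(3)$: The group $PSL(2,\R)$ is path-connected, and the projective line is a boundary for it.

$(3)\Rightarrow(1)$: Identify $Y$ with $\R/\Z$, and fix a finite $F\subset\Ga$ and $0<\ep<\frac14$. The open set $E_\ep$ from the proof of Proposition \ref{crit} is now dense. So it contains a coboundary $\partial H$ such that, for $s\in F$ and $z\in Z$, the map $\partial H(s,z)$ moves every point by less than $\ep$. Let $u_t(z)$ be the length of the arc $H(z)[0,t]$. This family is continuous and nondecreasing in $t$, with $u_0\equiv0$ and $u_1\equiv1$.

Each $\partial H(s,z)$ has a lift to $\R$ within $\ep$ of the identity, so $|u_t\circ s-u_t|\le2\ep$ for $s\in F$. Also
$$
u_t(z)(1-u_t(z))\le d(H(z)0,H(z)t).
$$
The image of any $\nu\in M(Z)$ under $z\mapsto(z,H(z)0,H(z)t)$ is $\partial H$-invariant, so the right side has $\nu$-integral less than $\ep$. Thus $\|e_F(u_t)\|_M<(1+2|F|)\ep$ for all $t$. By Lemma \ref{median}, $Z$ is divisible.
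\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is clear. Lemma \ref{nec} gives $(2)\Rightarrow(3)$, and Lemma \ref{minimax} gives $(3)\Leftrightarrow(4)$. Finally, $(3)\Rightarrow(1)$ follows from Theorems \ref{div} and \ref{general} and Proposition \ref{crit}.
\end{proof}

If $G$ is not path-connected, the answer depends on the topology of $Z$. Part (a) below covers manifolds and solenoids, and part (b) covers Cantor systems.

\begin{prop}\label{disc}
Let $\Ga$ be amenable, $Z$ infinite and minimal, and $G$ any Polish group acting continuously on $Y$.
\begin{enumerate}
\item[(a)] Suppose that some path component of $Z$ is somewhere dense. Then a generic element of $\cob(G)$ is good if and only if $Y$ is a $G_0$-boundary.
\item[(b)] Suppose that $\Ga$ is finitely generated and $Z$ has infinitely many connected components. Then a generic element of $\cob(G)$ is good if and only if $Y$ is an $L$-boundary for every open subgroup $L$ of $G$.
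\end{enumerate}
\end{prop}

\begin{proof}
(a) Sufficiency follows from Theorems \ref{div} and \ref{general}. For necessity, let $c=\lim\partial H_n$ be good. Let the path component of $z_0$ be dense in the nonempty open set $O$, and let $m_0\in\Prob(Y)$. Apply Lemma \ref{nec} to the images of some $\nu\in M(Z)$ under $z\mapsto(z,H_n(z)H_n(z_0)^{-1}m_0)$. Given $V$ and $\ep$, we obtain $n$ and $z\in O$ such that $g=H_n(z)H_n(z_0)^{-1}$ satisfies $(gm_0)(V)>1-\ep$. This is an open condition on $z$, so $z$ may be taken in the path component of $z_0$. Then $g\in G_0$.

(b) Suppose that good cocycles are generic, and let $L$ be an open subgroup. Since $\Ga$ is finitely generated, the $L$-valued cocycles form an open neighborhood of the trivial one in $\cob(G)$. This neighborhood contains a good cocycle $c$. If $\partial H$ is $L$-valued, the coset $LH(z)$ is a locally constant invariant function of $z$, hence constant. So $H=H'g$ with $H'\in C(Z,L)$ and $g\in G$, and $\partial H=\partial H'$. It follows that $c\in\cob(L)$, and $Y$ is an $L$-boundary by Lemma \ref{nec}.

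Conversely, the space $Z'$ of components of $Z$ is an infinite, zero-dimensional minimal factor of $Z$. Apply Theorem \ref{div} and Lemma \ref{equi} to $Z'$. After a uniform approximation the functions $\theta_n$ are locally constant, and we regard them as functions on $Z$. Let $U$ be a symmetric open neighborhood of the identity in $G$, and $L$ the open subgroup it generates. Repeat the proof of $(1)\Rightarrow(2)$ in Theorem \ref{general} with $g_j\in L$. In place of the path take a step function $h$, with finitely many steps of positive length, whose consecutive values $g,g'$ satisfy $g'g^{-1}\in U$. Then $H_n=h\circ\theta_n$ is continuous. For each $\ga$ and all large $n$, the map $\partial H_n(\ga,\cdot)$ takes values in $U$. The measure estimate is unchanged, so Proposition \ref{crit} applies.
\end{proof}

\section{Hilbert cube fibers work for every countable group}

Theorem \ref{general} shows that the circle fails over bases which are not divisible. With a larger fiber the obstruction disappears. Let $Q=[0,1]^{\mathbb N}$, with the metric $d(q,q')=\sum_{i\ge1}2^{-i}|q_i-q'_i|$.

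\begin{thm}\label{cube}
Let $Z$ be an infinite minimal system of any countable group, with $M(Z)\neq\emptyset$. Let $Y=Q$ and $G=\Homeo(Q)$. Then a generic element of $\cob(G)$ is good. In particular, $Z$ has a minimal isomorphic extension all of whose fibers are Hilbert cubes.
\end{thm}

We use Chapman's approximation theorem for cell-like maps \cite{Ch}, in the following special case: \emph{a continuous surjection between two spaces homeomorphic to $Q$, all of whose point inverses are contractible, is a uniform limit of homeomorphisms.}

\begin{proof}
We verify the hypothesis of Proposition \ref{crit}. Fix $V$, $\eta$, a point $v\in V$, and a finite symmetric $F\subset\Ga$ containing the identity. Let $N$ be any integer so large that $V$ contains the open ball of radius $1/N$ about $v$. Apply Lemma \ref{marker} with $\delta=\eta/|F^N|$, and put $b_j=(f\circ\ga_j)^\sharp$ for $1\le j\le n$. Then, for $s\in F$ and $\nu\in M(Z)$,
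\begin{equation}\label{bumps}
\max_jb_j\equiv1,\qquad|b_j\circ s-b_j|\le1/N,\qquad\nu\{b_j>0\}\le\eta.
\end{equation}

The space $Q'=Q\times[0,1]\times[-3,3]^n$ is homeomorphic to $Q$. Define
$$
\rho(r,x)=\min\bigl(1,\max(r,4\|x\|_\infty)\bigr),\qquad R(q,r,x)=(1-\rho(r,x))\,q+\rho(r,x)\,v.
$$
The map $R:Q'\to Q$ is the composition of the surjections
$$
(q,r,x)\mapsto(q,\rho(r,x))\in Q\times[0,1]\quad\text{and}\quad(q,t)\mapsto(1-t)q+tv\in Q.
$$
Both have contractible point inverses. For the first, raising $r$ to $t$ deforms $\rho^{-1}(t)$ within itself onto a cube or a point. For the second, the inverse of a point other than $v$ is an arc or a point, and the inverse of $v$ is $(\{v\}\times[0,1])\cup(Q\times\{1\})$. By Chapman's theorem there is a homeomorphism $R':Q'\to Q$ with $\max d(R',R)<1/N$.

For $a\in[0,1]$ define a homeomorphism of $[-3,3]$ by
$$
S_a(\xi)=\xi-a\min\bigl(1,(3-|\xi|)/2\bigr).
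$$
It has slope at least $\frac12$, it sends $a$ to $0$, and $|S_a-S_{a'}|\le|a-a'|$. Let $\Sigma_z\in\Homeo(Q')$ apply $S_{b_j(z)}$ to the coordinate $x_j$, for each $j$, and leave $q$ and $r$ unchanged. Fix a homeomorphism $J:Q\to Q'$ and put
$$
H(z)=R'\circ\Sigma_z\circ J.
$$
Then $H\in C(Z,G)$. The map $R$ is $4$-Lipschitz in $x$ for the norm $\|\cdot\|_\infty$, whatever the value of $n$. So \eqref{bumps} gives $d(H(sz)y,H(z)y)\le6/N$ for all $s\in F$, $z\in Z$ and $y\in Q$. Thus $\partial H$ lies in any prescribed neighborhood of the trivial cocycle once $F$ and $N$ are large.

Finally, fix $y$ and write $Jy=(q,r,x)$. Let $B=\{z:H(z)y\notin V\}$. If $z\in B$, then $R(\Sigma_zJy)\ne v$, so $\rho<1$ at this point. Hence $|S_{b_j(z)}(x_j)|<\frac14$, and therefore $|x_j-b_j(z)|<\frac12$, for all $j$. If $B$ is nonempty, pick $z_1\in B$ and $j$ with $b_j(z_1)=1$. Then $x_j>\frac12$, and so $B\subset\{b_j>0\}$. By \eqref{bumps}, $\nu(B)\le\eta$ for all $\nu\in M(Z)$. This is \eqref{focus}.
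\end{proof}

\section{Analytic examples and related results}

Let $\Ga=\Z$ act on $\T^d$ by a minimal translation $z\mapsto z+\alpha$, and let $G$ be a closed subgroup of $GL(N,\R)$. Denote by $\Ccal^\omega$ the group of $\Z^d$-periodic holomorphic maps $\C^d\to GL(N,\C)$ which send $\R^d$ into $G$. With the topology of locally uniform convergence on $\C^d$, this group is admissible.

\begin{thm}\label{analytic}
Suppose that $Y$ is a $G$-boundary on which a compact connected subgroup $K\subset G$ acts transitively. Then, for every minimal translation of $\T^d$, a generic element of $\cob(\Ccal^\omega)$ is good.
\end{thm}

The proof uses conjugations by characters, whose coboundaries are constant. This device is familiar from the reducibility theory of quasi-periodic cocycles (see, e.g., \cite{El}), and it needs no arithmetic condition on $\alpha$.

\begin{proof}
We may assume that $Y$ is not a point. Fix $V$, $\eta$ and an open neighborhood $\Ucal$ as in Proposition \ref{crit}. Choose homomorphisms $k_1,\dots,k_r:\T\to K$ whose generators span the Lie algebra of $K$. They exist because every element of that algebra is tangent to a torus. Each $k_i$ has the form $t\mapsto\exp(tX_i)$, so it extends to an entire function.

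The analytic map $\Phi:\T^r\to K$, $\Phi(t)=k_1(t_1)\cdots k_r(t_r)$, is a submersion at $0$, hence almost everywhere. So $\Phi_*\Leb$ is absolutely continuous with respect to the Haar measure of $K$. For every $y$, the map $k\mapsto ky$ sends Haar measure to the same measure $m$ on $Y$. Since $Y$ is a boundary, we can make $(gm)(V)$ as close to $1$ as we wish. We can therefore fix $g\in G$ with
\begin{equation}\label{torus}
\Leb\{t\in\T^r:g\Phi(t)y\notin V\}\le\eta/2\qquad\text{for all }y\in Y.
\end{equation}

Given an integer $q\ge1$, define $A_0\equiv g$ and $A_i(z)=A_{i-1}(z)k_i(n_iz_1)$, where $z_1$ is the first coordinate of $z$ and the positive integers $n_i$ are chosen successively as follows. For $l\in\Z$,
$$
\partial A_i(l,z)=A_{i-1}(z+l\alpha)\,k_i(ln_i\alpha_1)\,A_{i-1}(z)^{-1}.
$$
This tends to $\partial A_{i-1}$ in $(\Ccal^\omega)^\Z$ as $n_i\alpha_1\to0$ in $\T$. So we can choose $n_i>q(n_1+\dots+n_{i-1})$ with $\partial A_i\in\Ucal$. Put $H_q=A_r$. Then $\partial H_q\in\Ucal$ and
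$$
H_q(z)=g\Phi(n_1z_1,\dots,n_rz_1).
$$

There is no nontrivial integer relation $\sum a_in_i=0$ with all $|a_i|\le q$. Computing Fourier coefficients, we see that the distribution of $(n_1z_1,\dots,n_rz_1)$ converges to Lebesgue measure on $\T^r$ as $q\to\infty$. The set $\{(t,y):g\Phi(t)y\notin V\}$ is closed and $Y$ is compact. So \eqref{torus} yields
$$
\limsup_{q\to\infty}\ \sup_{y\in Y}\Leb\{z:H_q(z)y\notin V\}\le\eta/2.
$$
Thus $H_q$ satisfies \eqref{focus} for large $q$.
\end{proof}

The theorem applies to $SL(n+1,\R)$ acting on $\mathbb P^n$, with $K=SO(n+1)$. Take $d=n=1$ and use \cite[Theorem 2.1]{DG}. For \emph{every} irrational $\alpha$ we obtain a \emph{real-analytic} minimal, mean equicontinuous diffeomorphism of $\T^2$ which is not almost automorphic and whose maximal equicontinuous factor is the rotation by $\alpha$. The examples of \cite[Theorem 1.1]{HJ} are of class $C^\infty$ and have Liouville rotation numbers.

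\medskip

Next let $\Ga$ be amenable and $Z$ an infinite minimal equicontinuous system. By the characterization of mean equicontinuity in \cite{FGL}, Theorem \ref{main} provides minimal mean equicontinuous actions on $Z\times Y$, for any nontrivial boundary $Y$ of a path-connected Polish group. None of them is almost automorphic.

\medskip

For the opposite behavior, let $SL(3,\Z)$ act by translations on $SL(3,\Z_p)$. This system is strictly ergodic, and it is strongly ergodic because $SL(3,\Z)$ has property (T). By Remark \ref{rm}c and Theorem \ref{general}, good cocycles are not generic in $\cob(PSL(2,\R))$. So amenability cannot simply be deleted from Theorem \ref{main}. Over the same base, good cocycles are generic in $\cob(\Homeo(Q))$ by Theorem \ref{cube}.

\medskip

Two matters remain open. For groups $G$ which are not path-connected, we have no exact criterion outside the two cases of Proposition \ref{disc}; a minimal homeomorphism of the pseudo-circle is a base to which neither applies. We also do not know whether, in Theorem \ref{cube}, the Hilbert cube can be replaced by a closed manifold of sufficiently high dimension.

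\begin{thebibliography}{99}

\bibitem{Ch} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{DG} T. Downarowicz and E. Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. 48 (2016), 321--338; arXiv:1502.06999.

\bibitem{El} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992), 447--482.

\bibitem{FGL} G. Fuhrmann, M. Gr\"oger and D. Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J. Math. 247 (2022), 75--123.

\bibitem{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem{GW} S. Glasner and B. Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. 34 (1979), 321--336.

\bibitem{GL} Y. Gutman and C. Liu, \emph{Generic sharp shift embedding for amenable group actions with the uniform Rokhlin property and comparison}, arXiv:2609.31735.

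\bibitem{HJ} L. Haupt and T. J\"ager, \emph{Construction of smooth isomorphic and finite-to-one extensions of irrational rotations which are not almost automorphic}, arXiv:2312.04244.

\bibitem{Ha} T. Hauser, \emph{Mean equicontinuous factor maps}, arXiv:2411.15549.

\bibitem{JS} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. 109 (1987), 91--114.

\bibitem{LTY} J. Li, S. Tu and X. Ye, \emph{Mean equicontinuity and mean sensitivity}, Ergodic Theory Dynam. Systems 35 (2015), 2587--2612.

\bibitem{Ne} M. G. Nerurkar, \emph{Ergodic continuous skew product actions of amenable groups}, Pacific J. Math. 119 (1985), 343--363.

\bibitem{Su} Y. Suzuki, \emph{Construction of minimal skew products of amenable minimal dynamical systems}, Groups Geom. Dyn. 11 (2017), 75--94; arXiv:1503.01317.

\bibitem{Va} A. Vaccaro, \emph{Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.

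\end{thebibliography}

\end{document}
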